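\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{cond}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Outcome Weights without Smoothers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Outcome weights show how a treatment effect estimator uses a given sample. For double machine learning and generalized random forests, the existing framework requires outcomes to be predicted by smoothers. This paper removes that requirement. We ask that weights reproduce the estimate and respect how estimators respond to changes in the outcomes. These two demands determine a unique weight vector, in closed form and at almost every outcome vector, for every estimator that is definable in an o-minimal structure and meets a growth condition. The estimator may be nonlinear and discontinuous. Neither the null set nor the growth condition can be removed. We derive exact weights for Lasso and logistic outcome models and a necessary and sufficient condition for normalization. Finally, essentially any learner can be modified, without changing its guaranteed rate, so that the weights of cross-fitted estimators converge to their population counterparts and deliver consistent variance estimates.
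\end{abstract}

\section{Introduction}

Many estimators of the effect of a treatment $D_i$ on an outcome $Y_i$ can be written as
\begin{equation}\label{eq:w}
\hat\tau=\sum_{i=1}^N\omega_iY_i=\omega'Y .
\end{equation}
Researchers use the outcome weights $\omega$ to check covariate balance, to detect extrapolation and to estimate variances.

Knaus (2024) extends \eqref{eq:w} to double machine learning (DML; Chernozhukov et al., 2018) and generalized random forests (Athey et al., 2019). He considers pseudo-IV estimators $\hat\tau=(\tilde Z'\tilde D)^{-1}\tilde Z'\tilde Y$. His Proposition 1 gives
\begin{equation}\label{eq:knaus}
\omega'=(\tilde Z'\tilde D)^{-1}\tilde Z'T
\end{equation}
provided that $\tilde Z'\tilde D\neq0$ and a unique matrix $T$ satisfies $TY=\tilde Y$. He obtains $T$ by predicting outcomes with smoothers, and notes that this leaves out Lasso, logistic regression and many neural networks.

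The difficulty lies in uniqueness. At one outcome vector, $TY=\tilde Y$ has many solutions, since any vector orthogonal to $Y$ can be added to a row of $T$. If the same $T$ must work for all outcome vectors, the pseudo-outcome is linear. For adaptive learners, one therefore needs a principle that selects among the representations. This paper provides one, and the smoother requirement then becomes unnecessary.

There are five contributions. (i) Two requirements determine the weights uniquely for a class of estimators that needs neither smoothers nor the pseudo-IV structure (Propositions \ref{p:unique} and \ref{p:tame}). (ii) The natural stronger claim, covering every estimator at every outcome vector, is false, and our growth condition is sharp (Proposition \ref{p:sharp}). (iii) We recover \eqref{eq:knaus} and obtain closed forms for Lasso and logistic regression. (iv) For continuous estimators, a necessary and sufficient condition for normalization replaces the known sufficient ones (Proposition \ref{p:norm}). (v) For cross-fitted DML, we address two questions raised by Knaus (2024). Outcome-dependent weights can be used for inference, and access to such weights need not cost anything in the guaranteed rate of convergence (Propositions \ref{p:limit} and \ref{p:any}).

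\subsection{Related literature}

Exact weights for least squares and related linear methods are studied by Chattopadhyay and Zubizarreta (2023) and Bruns-Smith et al.\ (2023). Lin and Han (2022) and Han and Ding (2026) connect the weights of linear smoothers and sieve regressions to inverse propensity scores. Section \ref{s:large} establishes such a connection for learners that adapt to the outcomes.

The closest work on nonlinear estimators is Giordano et al.\ (2026) and Lee (2026), who define locally equivalent weights for multilevel and logistic survey estimators through the derivative in the outcomes. Giordano et al.\ justify variance estimation in exponential family models and interpret balance as a response to perturbed outcomes. We adopt this interpretation. Derivative weights do not in general reproduce the estimate. Ours do, and the two coincide for scale-equivariant estimators.

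For smooth functions, our formula is the price of Aumann and Shapley (1974), which underlies integrated gradients (Sundararajan et al., 2017). Characterizing it by monotonicity is an idea of Young (1985). Lundstrom and Razaviyayn (2023) give characterizations for analytic functions and ReLU networks. Merrill et al.\ (2019) treat jumps across axis-aligned hyperplanes and suggest using the normal vector at curved boundaries. We prove existence and uniqueness with curved jump surfaces and unbounded derivatives, without assuming linearity or continuity of the rule. The existence proof uses a potential in the spirit of Hart and Mas-Colell (1989). We follow Bolte and Pauwels (2021) in modelling learning algorithms as o-minimal, and Section \ref{s:any} builds on the output randomization of Breiman (2000).

\section{A general framework for unique outcome weights}

\subsection{Notation}

Let $N\ge2$ and hold covariates, treatments, instruments, folds and random seeds fixed. An estimator is then a function $F:\R^N\to\R$ of the outcome vector. The observed outcome vector is $y\ne0$, a generic one is $u$, and $L=\{ty:0<t\le1\}$. We write $|\cdot|$ for the Euclidean norm, $\partial_v$ for the derivative in direction $v$, $\one$ for a vector of ones, $\mathbf e_j$ for a unit vector and $\E_N$ for the sample mean.

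A function $H$ is \emph{nondecreasing along $v$} on an open set if $H(u+hv)\ge H(u)$ whenever $h>0$ and the segment from $u$ to $u+hv$ lies in the set. This is a local property. A \emph{gauge} is a positive $C^1$ function $p$ on an open cone containing $y$, with $p(y)=1$ and $p(cu)=cp(u)$ for $c>0$. Its gradient is constant on $L$, and $\nabla p(y)'y=1$.

\subsection{Weighting rules}

We allow an estimator to have finitely many kinks or jumps as the outcomes are scaled up from zero to $y$.

\begin{definition}\label{d:reg} (regular estimators) \\
$F$ is regular at $y$ if $F(ty)\to F(0)$ as $t\downarrow0$ and there are $0<t_1<\dots<t_m<1$, with $m=0$ allowed, such that:

\noindent (R1) $F$ is $C^1$ near $ty$ for all other $t\in(0,1]$, and $\int_0^1|\nabla F(ty)|\,dt<\infty$.

\noindent (R2) There are gauges $p_k$ and a continuous nonincreasing function $q$ on $(0,\infty)$, integrable at zero, with the following properties. Near $t_ky$, the function $F$ is $C^1$ off the surface $\{p_k=t_k\}$ and $|\nabla F|\le q(|p_k-t_k|)$. Its restrictions to $\{p_k<t_k\}$, $\{p_k=t_k\}$ and $\{p_k>t_k\}$ have finite limits $F_k^-,F_k^0,F_k^+$ at $t_ky$.

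\noindent The linear span of the functions that are regular at $y$ is denoted by $\mathcal F_y$.
\end{definition}

With fixed weights, the balance statistic $\omega'v$ of a covariate $v$ is the amount by which the estimate moves when $v$ is added to the outcomes. We keep only an ordinal version of this property. An estimator that responds more to $v$ must not report a smaller value of $\omega'v$.

\begin{definition}\label{d:rule} (weighting rule) \\
A weighting rule at $y$ on a class of estimators is a map $W$ into $\R^N$ with $W(0)=0$ such that:

\noindent (W1) $W(F)'y=F(y)-F(0)$.

\noindent (W2) If $F-G$ is nondecreasing along $v$ on some open set containing $L$, then $W(F)'v\ge W(G)'v$.
\end{definition}

Most estimators return zero when all outcomes are zero, in which case (W1) is \eqref{eq:w}. Otherwise the offset $F(0)$ is unavoidable, because (W2) gives zero weights to a constant.

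\subsection{Outcome weights of general estimators}

\begin{prop}\label{p:unique} (unique outcome weights) \\
For every $y\ne0$ there is exactly one weighting rule on $\mathcal F_y$. It is linear in $F$. If $F$ is regular at $y$, it assigns
\begin{equation}\label{eq:main}
\omega(F)=\int_0^1\nabla F(ty)\,dt+\sum_{k=1}^m(F_k^+-F_k^-)\,\nabla p_k(y).
\end{equation}
\end{prop}

The proof is in Appendix \ref{a:unique}.

\textit{Example (Lasso):} With one regressor, the Lasso is $F(u)=\operatorname{sign}(w'u)(|w'u|-\lambda)_+$ for a fixed vector $w$. Let $w'y>\lambda$. The derivative weights are $w$ and overstate the estimate by $\lambda$. Equation \eqref{eq:main} gives $(1-\lambda/w'y)w$. Post-Lasso is $w'u\,1\{|w'u|>\lambda\}$. Its jump adds $\lambda w/w'y$, which restores the least squares weights $w$.

Regularity rarely has to be checked by hand. Fix an o-minimal expansion of the real field and call the sets and functions definable in it \emph{tame}. The real field with the exponential function is such a structure (Wilkie, 1996). Hence an algorithm is tame if it takes a bounded number of steps made up of arithmetic, roots, exponentials, logarithms, comparisons, and unique minimizers of functions so constructed. This includes trees, boosting, cross-validation, penalized regression and neural networks with the usual activations, trained for a bounded number of iterations.

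\begin{cond}\label{c:tame} (tame estimator) \\
$F$ is tame, $M(r):=\sup_{|u|\le r}|F(u)-F(0)|$ is finite for all $r$, and $\int_0^1M(r)\,r^{-1}dr<\infty$.
\end{cond}

The growth condition holds, for instance, if $|F(u)-F(0)|\le C|u|$.

\begin{prop}\label{p:tame} (availability of outcome weights) \\
Under Condition \ref{c:tame}, $F$ is regular at Lebesgue-almost every $y$. At every such $y$ its unique outcome weights are \eqref{eq:main}.
\end{prop}

The proof is in Appendix \ref{a:tame}.

\subsection{Limits of the framework}

One might suspect that the segment $L$ appears in \eqref{eq:main} only because it appears in (W2). One might also hope to remove the null set or the growth condition. The next result addresses these points. Call $W$ a \emph{weak rule} if (W2) is imposed only when the open set is all of $\R^N$.

\begin{prop}\label{p:sharp} (sharpness) \\
(a) On the Lipschitz functions, a weighting rule exists at every $y\neq0$. Every weak rule on this class assigns $\int_0^1\nabla F(ty)dt$ to each $F$ that is $C^1$ near $ty$ for almost every $t$.

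\noindent (b) Let $y=\mathbf e_1$. There are two weighting rules on the Lipschitz functions that disagree at $F(u)=|u_2|$. No weak rule exists on a class containing the Lipschitz functions and $F(u)=u_2^{1/3}$.

\noindent (c) Let $M$ be continuous and nondecreasing with $M(0)=0$ and $\int_0^1M(r)r^{-1}dr=\infty$. There is an $F$ with $|F(u)|\le M(|u|)$, tame if $M$ is, such that for every $y$ in a nonempty open cone no weighting rule exists on $\mathcal F_y\cup\{F\}$.
\end{prop}

The proof is in Appendix \ref{a:sharp}. By (a), the segment is a conclusion for Lipschitz estimators. For other estimators we retain it as part of the definition. Both functions in (b) satisfy Condition \ref{c:tame}, so the null set is needed for uniqueness as well as for existence.

\section{Outcome weights of concrete estimators}

\subsection{Pseudo-IV estimators}

Call $F$ \emph{scale-equivariant} if $F(cu)=cF(u)$ for all $c>0$. Then $F(0)=0$ and $\nabla F$ is constant along rays. This observation and the linearity of $\omega$ give the following.

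\begin{corollary}\label{cor:pive} (pseudo-IV and scale-equivariant estimators) \\
(a) Suppose that $\tilde Z$ and $\tilde D$ do not depend on the outcomes, that $\tilde Z'\tilde D\ne0$, and that each $\tilde Y_i$ lies in $\mathcal F_y$. Then the weights are \eqref{eq:knaus}, where row $i$ of $T$ is $\omega(\tilde Y_i)'$.

\noindent (b) If $F$ is scale-equivariant and $C^1$ near $y$, it is regular at $y$ and $\omega(F)=\nabla F(y)$.
\end{corollary}

Part (a) covers partially linear regression without and with an instrument (PLR, PLR-IV), augmented inverse probability weighting (AIPW) and Wald-AIPW. The formulas of Knaus (2024) remain valid, up to the offset, once the smoother vector of a prediction $\hat m(x)$ is replaced by
\[
s(x):=\omega(\hat m(x)).
\]
For a fixed smoother, $s(x)$ is the usual smoother vector.

Part (b) covers causal and instrumental forests whose outcome learner is tame and scale-equivariant and whose splits are tame and do not depend on the unit of the outcome. Given the seed, the forest weights take finitely many values, so they are locally constant at almost every $y$. Differentiation then gives the same formulas with rows $s(X_i)'$.

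Part (b) also shows that $s(x)$ equals the algorithm's own smoother vector whenever the learner is scale-equivariant and that vector is locally constant. This supplies a uniqueness statement for the known weights of such trees and forests. For other adaptive smoothers the two vectors can differ.

\subsection{Lasso}

Let $X$ be a training design with $n$ rows and centered columns, and center $x$ in the same way. The prediction is $\bar y+x'\hat\beta(y,\lambda)$, where $\hat\beta$ minimizes $\frac12|y-\bar y\one-X\beta|^2+\lambda|\beta|_1$. Assume that the solution is always unique with linearly independent active columns, as it is for columns in general position (Tibshirani, 2013). The least squares prediction from an active set $A$ has smoother vector
\[
s_A(x)=\one/n+X_A(X_A'X_A)^{-1}x_A .
\]
Where the active set is $A$ and the signs are $\sigma$, the first-order conditions give $\hat\beta_A=(X_A'X_A)^{-1}(X_A'y-\lambda\sigma)$. The prediction is therefore continuous and piecewise affine, with gradient $s_A(x)$. Almost every ray meets the boundaries of the pieces in finitely many points. Since $\hat\beta(ty,\lambda)=t\hat\beta(y,\lambda/t)$, integrating over $t$ in \eqref{eq:main} amounts to following the Lasso path (Efron et al., 2004).

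\begin{corollary} (outcome weights of the Lasso) \\
Let $\infty=\lambda_0>\lambda_1>\dots>\lambda_K=\lambda$ consist of the knots of the path above $\lambda$ and the two endpoints. Let $A_j$ be the active set on $(\lambda_j,\lambda_{j-1})$. For almost every $y$,
\begin{equation}\label{eq:lasso}
s(x)=\sum_{j=1}^K\Big(\frac{\lambda}{\lambda_j}-\frac{\lambda}{\lambda_{j-1}}\Big)s_{A_j}(x).
\end{equation}
\end{corollary}

The Lasso weights are thus a convex combination of post-Lasso weights, and they sum to one. If the penalty is instead a tame scale-equivariant function $\lambda(y)>0$, Corollary \ref{cor:pive}(b) gives $s(x)=s_A(x)-\{x_A'(X_A'X_A)^{-1}\sigma\}\nabla\lambda(y)$ almost everywhere.

\subsection{Logistic regression}

Now let $X$ contain an intercept, let $\Omega=\lambda\operatorname{diag}(0,1,\dots,1)$ with $\lambda>0$, and let $\Lambda$ be the logistic function. For outcomes $u$ with mean in $(0,1)$, the equation $X'(u-\Lambda(X\beta))=\Omega\beta$ has a unique solution, which is smooth in $u$. For other $u$, set the prediction to zero.

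Write $\mu_t(x)$ for the prediction at $u=ty$, and put $w_t=\mu_t(1-\mu_t)$ and $W_t=\operatorname{diag}(w_t(X_i))$. Implicit differentiation gives
\begin{equation}\label{eq:logit}
s(x)=\int_0^1w_t(x)\,X(X'W_tX+\Omega)^{-1}x\,dt .
\end{equation}
To verify regularity, note that the intercept equation gives $\sum_i\mu_t(X_i)=t\sum_iy_i$. The other equations then make the slopes $O(t)$, so $\mu_t(x)$ is of exact order $t$. Consequently $X'W_tX+\Omega\succeq ctI$ for some $c>0$ and small $t$, and the integrand is bounded. Equation \eqref{eq:logit} therefore holds, with no offset, at every $y$ with mean in $(0,1)$. This includes every nonconstant binary outcome vector.

\section{Weights properties}

\subsection{Normalization}

Following Knaus (2024), weights are \emph{fully-normalized} if $\omega'\one=0$ and $\omega'D=1$. Both equations have the form $\omega'v=c$ with $v\neq0$.

Suppose that
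\begin{equation}\label{eq:equi}
F(u+hv)=F(u)+hc\quad\text{for all }u,h.
\end{equation}
Choose $w$ with $w'v=c$. Then $F(u)-w'u$ is constant along $v$, and (W2) applied to $\pm v$ gives $\omega(F)'v=c$.

Conversely, let $F$ be continuous and satisfy Condition \ref{c:tame}, and suppose that $\omega'v=c$ at almost every $y$. There are no jump terms, so evaluating \eqref{eq:main} at $ry$ gives $\int_0^r\{\partial_vF(ty)-c\}dt=0$ for almost all $(y,r)$. Hence $\partial_vF=c$ almost everywhere. On each line, a tame function is $C^1$ outside a finite set. So \eqref{eq:equi} holds on almost every line parallel to $v$, and by continuity on all of them. We have proved:

\begin{prop}\label{p:norm} (normalization) \\
Equation \eqref{eq:equi} implies $\omega(F)'v=c$ wherever $F$ is regular. For continuous $F$ under Condition \ref{c:tame}, it is also necessary for $\omega(F)'v=c$ to hold almost everywhere. Such an estimator is fully-normalized almost everywhere if and only if $F(u+\alpha\one+\beta D)=F(u)+\beta$ for all $u,\alpha,\beta$.
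\end{prop}

Continuity is needed for the converse. Take $D=(1,0,1,0)'$, and let $F$ return whichever of $u_1-u_2$ and $u_3-u_4$ is larger in absolute value. Its weights are fully-normalized almost everywhere. Yet adding $2D$ to $(1,0,-2,0)'$ moves the estimate from $-2$ to $3$.

The proposition also shows that PLR does not need a common smoother for outcome and treatment to be fully-normalized. Regress the outcomes on $(\one,D)$, apply $F$ to the residuals, and add back the coefficient on $D$. The result has the stated equivariance for any $F$.

\subsection{Weights in large samples}\label{s:large}

Let the data be i.i.d.\ and use cross-fitting with a fixed number of folds, where $k(i)$ is the fold of unit $i$. PLR, PLR-IV, AIPW and Wald-AIPW all take the form
\[
\hat\tau=\hat J^{-1}\E_N\Big[\hat a_iY_i+\sum_g\hat b_{g,i}\,\hat m_g^{-k(i)}(X_i)\Big],\qquad \hat J=\E_N[\tilde Z_i\tilde D_i],
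\]
with one or two outcome regressions $m_g$. Let $e=\E[D\mid X]$. For PLR, the population coefficients are $a=D-e$ and $b=-a$. For AIPW they are
\[
a=\frac De-\frac{1-D}{1-e},\qquad b_1=1-\frac De,\qquad b_0=\frac{1-D}{1-e}-1 .
\]
The instrumental versions replace $D$ by $Z$ in these expressions. In every case $\E[b_g\mid X]=0$.

\begin{cond}\label{c:dml} (nuisance parameters) \\
(a) $\hat J$, $\hat a$ and $\hat b_g$ do not use the outcomes, and $\hat J\to_pJ\ne0$. The functions $\hat a$ and $\hat b_g$ are estimated out of fold with $L^2(P)$ errors $O_p(r_N)$. Both $a$ and $\hat b_g$ are bounded by a constant $B$.

\noindent (b) Almost surely, $\hat m_g^{-k}(x)$ is regular for $P_X$-almost all $x$, and its weights satisfy $\int|s_g^{-k}(x)|^2dP_X(x)=O_p(\rho_N^2)$.
\end{cond}

By linearity,
\[
N\hat J\omega=\hat a+\sum_{k,g}\ \sum_{i:k(i)=k}\hat b_{g,i}\,s_g^{-k}(X_i),
\]
where $\hat a$ is the vector of the $\hat a_i$. Fix $k$ and $g$ and condition on the training data. By \eqref{eq:main}, $s=s_g^{-k}$ is then a fixed function, so the terms of the inner sum are i.i.d. Their mean is $\E[(\hat b_g-b_g)s(X)]$, because $\E[b_g\mid X]=0$. By Cauchy--Schwarz, the expected squared norm of the inner sum is at most
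\[
\big(NB^2+N^2\|\hat b_g-b_g\|_{L^2}^2\big)\int|s|^2dP_X .
\]
Divide by $N$ and apply the conditional Markov inequality, which also gives $\E_N[(\hat a_i-a_i)^2]=O_p(r_N^2)$. This proves:

\begin{prop}\label{p:limit} (limit of the outcome weights) \\
Under Condition \ref{c:dml},
\[
\E_N\big[(N\omega_i-a_i/J)^2\big]^{1/2}=O_p\big(r_N+|\hat J-J|+\rho_N+\sqrt N\rho_Nr_N\big).
\]
\end{prop}

\begin{corollary}\label{cor:inf} (balance and variance estimation) \\
Suppose in addition that $r_N$, $\rho_N$ and $\sqrt N\rho_Nr_N$ tend to zero.

\noindent (a) For any $f$ with $\E_N[f_i^2]=O_p(1)$, possibly data dependent, $\omega'f=\E_N[a_if_i]/J+o_p(1)$.

\noindent (b) Let $\varepsilon_i$ be a bounded function of observation $i$, and let $\hat\varepsilon_i$ be uniformly bounded with $\E_N[(\hat\varepsilon_i-\varepsilon_i)^2]\to_p0$. Then $N\sum_i\omega_i^2\hat\varepsilon_i^2\to_p\E[a^2\varepsilon^2]/J^2$.
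\end{corollary}

Part (a) follows from Cauchy--Schwarz. For (b), write $N\omega_i\hat\varepsilon_i-a_i\varepsilon_i/J$ as $(N\omega_i-a_i/J)\hat\varepsilon_i+a_i(\hat\varepsilon_i-\varepsilon_i)/J$. Both terms vanish in the empirical $L^2$ norm, and the law of large numbers completes the argument.

For PLR and PLR-IV with the structural residual, the limit in (b) is the usual DML asymptotic variance. For AIPW with $\varepsilon=Y-\E[Y\mid D,X]$, one adds the variance of $m_1(X)-m_0(X)$. The weights need not be independent of the outcomes.

\textit{Example (Lasso) continued:} Suppose that every active set in \eqref{eq:lasso} has at most $d$ elements and satisfies $\int x_Ax_A'dP_X\preceq CX_A'X_A/n$. Since $|s_A(x)|^2=1/n+x_A'(X_A'X_A)^{-1}x_A$, convexity gives $\int|s|^2dP_X\le(1+Cd)/n$. The rate conditions reduce to $r_N\to0$, $d/N\to0$ and $dr_N^2\to0$.

\subsection{Arbitrary learners}\label{s:any}

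Two gaps remain. An accurate learner need not have small weights, and discrete outcomes may fall in the null set of Proposition \ref{p:tame}. Averaging over perturbed training outcomes closes both.

Let $\mathcal A(x;u)$ be the prediction of a Borel measurable learner that grows at most polynomially in the training outcomes $u\in\R^n$. No tameness is assumed. Fix $\kappa>0$ and a density $\pi$ supported in $[-1,1]\times[1,2]$ that is the square of a smooth function. For nonconstant $y$ with mean $\bar y$ and variance $\hat\sigma^2=n^{-1}\sum_i(y_i-\bar y)^2$, draw $U\sim\pi$ and $\xi\sim N(0,I_n)$ independently. Set $\ell=\bar y+\hat\sigma U_1$, $c=\hat\sigma U_2$ and
\[
\tilde m(x)=\ell+c\,\mathcal A\big(x;(y-\ell\one)/c+\kappa\xi\big),\qquad \bar m(x)=\E^*[\tilde m(x)],
\]
where $\E^*$ averages over $(U,\xi)$. For constant $y$, set $\bar m=\bar y$.

\begin{cond}\label{c:rate} (rate of the learner) \\
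The training sample is i.i.d.\ with size tending to infinity, regression function $m$, outcome mean $\mu$ and outcome variance $\sigma^2\in(0,\infty)$. Let $\Theta=[\mu-2\sigma,\mu+2\sigma]\times[\sigma/2,3\sigma]$. For every fixed $(\ell,c)\in\Theta$, the learner trained on $(Y_i-\ell)/c+\kappa\xi_i$ estimates $(m-\ell)/c$ with expected squared $L^2(P_X)$ error at most $R_N^2$.
\end{cond}

The condition asks that the learner's guarantee survive a bounded change of units and additional Gaussian noise. For group-specific regressions it is understood conditionally on group membership.

\begin{prop}\label{p:any} (outcome weights for any learner) \\
At every nonconstant $y$, $\bar m(x)$ is regular, and its weights satisfy $s(x)'y=\bar m(x)$ and $s(x)'\one=1$. Under Condition \ref{c:rate},
\[
\|\bar m-m\|_{L^2(P_X)}^2+\int|s(x)|^2dP_X(x)=O_p(R_N^2).
\]
\end{prop}

The proof is in Appendix \ref{a:any}. The averaged learner keeps the rate $R_N$, and we may take $\rho_N=R_N$ in Proposition \ref{p:limit}, whose proof applies on the event that no training outcome vector is constant. This event has probability tending to one. Corollary \ref{cor:inf} then requires only consistency of the nuisance estimates and the familiar product rate $\sqrt NR_Nr_N\to0$. If AIPW uses this learner separately in each treatment group, it is also fully-normalized by Proposition \ref{p:norm}.

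\subsection{Consolidation}

Table \ref{t:sum} lists the prediction weights that enter \eqref{eq:knaus}.

\begin{table}[h]
\centering\small
\caption{Availability and form of the weights}\label{t:sum}
\begin{tabular}{lll}
\toprule
Outcome learner & Available at & $s(x)$\\
\midrule
Fixed smoother & every $y\neq0$ & smoother vector\\
Tame and scale-equivariant & almost every $y$ & gradient\\
Lasso with fixed penalty & almost every $y$ & \eqref{eq:lasso}\\
Ridge-penalized logit & every $y$ with $0<\bar y<1$ & \eqref{eq:logit}\\
Any learner under Condition \ref{c:tame} & almost every $y$ & \eqref{eq:main}\\
Averaged learner of Section \ref{s:any} & every nonconstant $y$ & gradient\\
\bottomrule
\end{tabular}
\end{table}

\section{Closing remarks}

Outcome weights can be defined from the way an estimator maps outcomes to estimates, whatever algorithm computes that map. Smoothers make the weights easy to obtain, but are needed for neither existence nor uniqueness. The results here are theoretical and leave several questions open:
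\begin{itemize}
\item Proposition \ref{p:any} concerns the exact average and preserves the rate, but not the constant. How many Monte Carlo draws are needed, and how should $\kappa$ be chosen?
\item Proposition \ref{p:limit} covers cross-fitted average effects. Does it have an analogue for the conditional effects of causal forests?
\item Can the jump terms in \eqref{eq:main} be computed efficiently for large ensembles that are not scale-equivariant?
\end{itemize}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Athey, S., Tibshirani, J., \& Wager, S. (2019). Generalized random forests. \emph{Annals of Statistics}, 47.

Aumann, R. J., \& Shapley, L. S. (1974). \emph{Values of Non-Atomic Games}. Princeton University Press.

Bolte, J., \& Pauwels, E. (2021). Conservative set valued fields, automatic differentiation, stochastic gradient methods and deep learning. \emph{Mathematical Programming}, 188.

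Breiman, L. (2000). Randomizing outputs to increase prediction accuracy. \emph{Machine Learning}, 40.

Bruns-Smith, D., Dukes, O., Feller, A., \& Ogburn, E. L. (2023). Augmented balancing weights as linear regression. arXiv:2304.14545.

Chattopadhyay, A., \& Zubizarreta, J. R. (2023). On the implied weights of linear regression for causal inference. \emph{Biometrika}, 110.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W., \& Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal}, 21.

Efron, B., Hastie, T., Johnstone, I., \& Tibshirani, R. (2004). Least angle regression. \emph{Annals of Statistics}, 32.

Giordano, R., Cima, A., Murray, J., Hartman, E., \& Feller, A. (2026). Locally equivalent weights for multilevel regression and poststratification. arXiv:2606.04250.

Han, F., \& Ding, P. (2026). Imputation is all you need. arXiv:2609.38692.

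Hart, S., \& Mas-Colell, A. (1989). Potential, value, and consistency. \emph{Econometrica}, 57.

Knaus, M. C. (2024). Treatment effect estimators as weighted outcomes. arXiv:2411.11559.

Lee, S. (2026). Logistic regression equivalent weights for survey inference. arXiv:2608.22732.

Lin, Z., \& Han, F. (2022). On regression-adjusted imputation estimators of the average treatment effect. arXiv:2212.05424.

Lundstrom, D., \& Razaviyayn, M. (2023). Four axiomatic characterizations of the integrated gradients attribution method. arXiv:2306.13753.

Merrill, J., Ward, G., Kamkar, S., Budzik, J., \& Merrill, D. (2019). Generalized integrated gradients. arXiv:1909.01869.

Sundararajan, M., Taly, A., \& Yan, Q. (2017). Axiomatic attribution for deep networks. \emph{ICML}.

Tibshirani, R. J. (2013). The lasso problem and uniqueness. \emph{Electronic Journal of Statistics}, 7.

van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.

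Wilkie, A. J. (1996). Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{Journal of the AMS}, 9.

Young, H. P. (1985). Producer incentives in cost allocation. \emph{Econometrica}, 53.
\par}

\appendix
\section{Supplementary Appendix}

\subsection{Proof of Proposition \ref{p:unique}}\label{a:unique}

Write $n_k=\nabla p_k(y)$.

\textit{Step 1: existence.} For small $\eta>0$, let $\Phi_F^\eta(u)=\int_\eta^1F(tu)\,t^{-1}dt$. Let $F$ be regular. Away from the $t_k$ we can differentiate under the integral, which gives the integrand $\nabla F(ty)$. On a short interval $[\alpha,\beta]$ around $t_k$, substitute $s=tp_k(u)$:
\[
\int_\alpha^\beta F(tu)\frac{dt}t=\int_{\alpha p_k(u)}^{\beta p_k(u)}F\Big(\frac{su}{p_k(u)}\Big)\frac{ds}s .
\]
The singularity now stays at $s=t_k$. By (R2), the $u$-gradient of the integrand is bounded by a multiple of $q(|s-t_k|)$. The gradient at $y$ therefore exists and equals
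\[
\int_\alpha^\beta(I-n_ky')\nabla F(sy)\,ds+n_k\{F(\beta y)-F(\alpha y)\}
=\int_\alpha^\beta\nabla F(sy)\,ds+(F_k^+-F_k^-)n_k .
\]
Thus $\lim_{\eta\downarrow0}\nabla\Phi_F^\eta(y)$ equals \eqref{eq:main}. This limit defines a linear map $\omega$ on all of $\mathcal F_y$.

Since $n_k'y=1$, the fundamental theorem of calculus gives (W1). Suppose that $H\in\mathcal F_y$ is nondecreasing along $v$ on an open set containing $L$. By compactness, $H(ty+thv)\ge H(ty)$ for all $t\in[\eta,1]$ and small $h>0$. Hence $\partial_v\Phi_H^\eta(y)\ge0$ and $\omega(H)'v\ge0$. By linearity this is (W2).

\textit{Step 2: elementary functions.} Let $W$ be any rule. Call $H\in\mathcal F_y$ \emph{determined} if $W(F+H)=W(F)+\omega(H)$ for all $F\in\mathcal F_y$. Sums and negatives of determined functions are determined.

Let $H=h\circ p$ be regular, where $p$ is a gauge, $h$ is nondecreasing with $h(0+)=0$, and $H=0$ outside the cone. Put $n=\nabla p(y)$. If $n'v>0$, then $\partial_vp>0$ on an open cone around $y$, so $H$ is nondecreasing along $v$ there. By (W2), the vector $W(F+H)-W(F)$ has a nonnegative inner product with every such $v$. It is therefore a multiple of $n$, and (W1) shows that it equals $H(y)n$. The same argument applies to the rule $\omega$. So $H$ is determined, and so is every linear combination of such functions.

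\textit{Step 3: a majorant at the jumps.} Let $H$ be regular. Fix $\epsilon>0$ and $v\neq0$ with $n_k'v\ne0$ for all $k$. Put $\sigma_k=\operatorname{sign}(n_k'v)$, choose $C\geq 2|v|/|n_k'v|$ for all $k$, and define
\begin{align*}
h_k(s)={}&(H_k^0-H_k^-+\sigma_k\epsilon)1\{s\ge t_k\}+(H_k^+-H_k^0+\sigma_k\epsilon)1\{s>t_k\}\\
&+\sigma_kC\int_0^sq(|r-t_k|)\,dr .
\end{align*}
By Step 2, $R_1=\sum_kh_k\circ p_k$ is determined.

We claim that $R_1-H$ is nondecreasing along $v$ near each $t_ky$. In a small ball around this point, $\sigma_j\partial_vp_j\ge|n_j'v|/2$ for all $j$. The terms with $j\ne k$ are therefore nondecreasing along $v$. Off the surface $\{p_k=t_k\}$, the choice of $C$ gives $\partial_v(h_k\circ p_k-H)\ge0$. A line in direction $v$ crosses the surface at most once in the ball. The three limits of $h_k\circ p_k-H$ at $t_ky$ increase in steps of $\epsilon$ in the order in which such a line visits the three sets. Shrinking the ball proves the claim.

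\textit{Step 4: a majorant along $L$.} The function $d(t)=\partial_v(H-R_1)(ty)$ is integrable on $(0,1]$, continuous off the $t_k$, and nonpositive near each $t_k$. Choose a continuous $\chi:(0,1]\to[0,1]$ that equals one near each $t_k$, is supported in those neighborhoods, and satisfies $\int\chi|d|\le\epsilon$. Let $\gamma=\epsilon+(1-\chi)d$, extended continuously beyond $t=1$.

Choose $a$ with $a'y=1$ and $a'v\ne0$, and set $R_0(u)=(a'v)^{-1}\int_0^{a'u}\gamma$ on $\{a'u>0\}$ and $R_0=0$ elsewhere. Splitting $\gamma$ into its positive and negative parts shows that $R_0$ is determined. Put $R=R_0+R_1$.

Near $t_ky$, both $R_0$ and $R_1-H$ are nondecreasing along $v$. At every other point of $L$, the derivative $\partial_v(R-H)$ is continuous and equals $\gamma-d\ge\epsilon$. So $R-H$ is nondecreasing along $v$ on an open set containing $L$. By \eqref{eq:main},
\[
\omega(R)'v-\omega(H)'v=\int_0^1(\gamma-d)\,dt+2\epsilon\sum_k|n_k'v|\le2\epsilon\Big(1+\sum_k|n_k'v|\Big).
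\]

\textit{Step 5: uniqueness.} By (W2), $W(F+H)'v\le W(F+R)'v=W(F)'v+\omega(R)'v$. Letting $\epsilon\downarrow0$ gives
\[
\{W(F+H)-W(F)-\omega(H)\}'v\le0
\]
for a dense set of $v$. The vector in braces is thus zero, and every regular function is determined. Since $W(0)=0$, it follows that $W=\omega$ on $\mathcal F_y$. \hfill$\square$

\subsection{Proof of Proposition \ref{p:tame}}\label{a:tame}

We use the following facts from van den Dries (1998, Chapters 3 and 7).
\begin{itemize}
\item[(T1)] Given finitely many tame sets and functions, Euclidean space has a finite decomposition into $C^1$ cells that partitions the sets and on whose cells the functions are $C^1$. Cells that are not open are null sets. The cells above a cell of the first coordinates are the graphs of finitely many ordered tame $C^1$ functions and the bands between them.
\item[(T2)] In a tame family of subsets of $\R$, the number of connected components is bounded.
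\item[(T3)] A tame function on $(0,1)$ is continuous and monotone near zero.
\end{itemize}
Partial derivatives of tame functions are tame on their domains.

\textit{Step 1: integrability.} The growth condition implies $M(0+)=0$, so $F(ty)\to F(0)$. By (T1), choose cells such that, on each open cell, $F$ is $C^1$ and each partial derivative has constant sign. By (T2), a coordinate line meets the open cells in a bounded number of intervals, and $F$ is monotone on each. Hence $\int_{[-r,r]^N}|\nabla F|\le Cr^{N-1}M(\sqrt Nr)$. A change of variables gives
\[
\int_{[-r,r]^N}\int_0^1|\nabla F(tu)|\,dt\,du\le Cr^{N-1}\int_0^1M(\sqrt Nrt)\frac{dt}t<\infty .
\]
So $|\nabla F|$ is integrable on bounded parts of almost every ray.

\textit{Step 2: the surfaces.} By symmetry, consider $u_N>0$ and write $u=r(z,1)$ with $r>0$ and $z\in\R^{N-1}$. Apply (T1) to $F$ in the coordinates $(z,r)$. Over each open cell in $z$, there are tame $C^1$ functions $0<\psi_1<\psi_2<\dots$, finitely many, such that $F$ is $C^1$ off their graphs and continuous on each graph.

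Almost every $y=r_0(z_0,1)$ lies over such a cell and on none of the graphs. For those $k$ with $\psi_k(z_0)<r_0$, put $t_k=\psi_k(z_0)/r_0$ and $p_k(u)=t_kr/\psi_k(z)$. These are gauges, and $\{p_k=t_k\}$ is the $k$th graph. This gives (R1) and the limits $F_k^0$.

\textit{Step 3: the bound on the gradient.} Consider the side $p_k>t_k$; the other side is handled in the same way. Let $g(z,s)$ be the value of $|\nabla F|$ at $(1+s)\psi_k(z)(z,1)$, where $p_k-t_k=t_ks$. By Step 1, $g(z,\cdot)$ is integrable at zero for almost every $z$.

Apply (T1) to $g$ and to the signs of its $z$-derivatives. For almost every $z_0$ there are an open box $Q\ni z_0$ and $s_0>0$ such that $g$ is $C^1$ on $Q\times(0,s_0)$ and each $\partial g/\partial z_j$ has constant sign there. Take a small box $Q_0$ around $z_0$ with closure in $Q$. For all $z^*$ in an open set near the appropriate corner of $Q$,
\[
g(z,s)\le g(z^*,s)\quad\text{for all }z\in Q_0,\ 0<s<s_0 .
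\]
Choose $z^*$ such that $g(z^*,\cdot)$ is integrable at zero. By (T3), it is dominated near zero by a continuous nonincreasing integrable function. Rescaling, and adding these functions over $k$ and the two sides, yields $q$.

Finally, this bound implies that $F((1+s)\psi_k(z)(z,1))$ converges uniformly on $Q_0$ as $s\downarrow0$. The limit is therefore continuous in $z$, so $F_k^+$ exists. \hfill$\square$

\subsection{Proof of Proposition \ref{p:sharp}}\label{a:sharp}

\textit{Part (a), existence.} Let $\varphi$ be a smooth compactly supported density, and put $F_j(u)=\int F(u+w/j)\varphi(w)dw$. The vectors $\int_0^1\nabla F_j(ty)dt$ are bounded by the Lipschitz constant. Define $W(F)$ as their limit along a fixed free ultrafilter. This map is linear, and (W1) holds because $F_j\to F$ pointwise. If $H$ is nondecreasing along $v$ near $L$, then for each $\eta>0$ and large $j$ we have $\partial_vH_j(ty)\ge0$ on $[\eta,1]$. The rest of the integral is $O(\eta)$, so (W2) holds.

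\textit{Part (a), uniqueness.} Let $W$ be a weak rule. A Lipschitz function $g(a'u)$ with $a'y\neq0$ is constant along all directions orthogonal to $a$. By (W2) and (W1), adding it to any estimator changes $W$ by $a\{g(a'y)-g(0)\}/a'y$.

Fix $\epsilon>0$ and $v$ not parallel to $y$. Choose $a$ with $a'y=a'v=1$, and let $K=|v|\operatorname{Lip}(F)$. The set of $t\in(0,1)$ such that $F$ is $C^1$ near $ty$ is open and has measure one. Choose a continuous $\chi:\R\to[0,1]$ with compact support in this set and $\int\chi\ge1-\epsilon$. Put
\[
\gamma(t)=\epsilon+\chi(t)\partial_vF(ty)+(1-\chi(t))K .
\]
Then $\gamma\ge-K$, and $\gamma(a'u)\ge\partial_vF(u)$ almost everywhere on an open set $V$ containing the closed segment $\bar L$.

Consider the closed slabs $\{u:\tilde a'u\in\tilde a'\bar L\}$ with $\tilde a'v=1$ and $\tilde a'y\ne0$. Multiples of such $\tilde a$ are dense in $\R^N$, so the slabs intersect in $\bar L$. Those belonging to $N$ linearly independent vectors have a compact intersection. Hence finitely many slabs, with vectors $a_j$, have their intersection inside $V$.

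Let $g_j$ vanish on the interval $a_j'\bar L$ and have slope $2K$ elsewhere. Set
\[
R(u)=\int_0^{a'u}\gamma+\sum_jg_j(a_j'u).
\]
Inside $V$ we have $\partial_vR\ge\partial_vF$ almost everywhere. Outside $V$ we have $\partial_vR\ge-K+2K\geq\partial_vF$ almost everywhere. So the Lipschitz function $R-F$ is nondecreasing along $v$ on $\R^N$, and
\[
W(F)'v\le W(R)'v=\int_0^1\gamma\le\int_0^1\partial_vF(ty)dt+\epsilon(1+2K).
\]
Letting $\epsilon\downarrow0$ and varying $v$ over a dense set proves the claim.

\textit{Part (b).} In the existence proof, take $\varphi$ supported in $\{w_2>0\}$ or in $\{w_2<0\}$. The resulting rules assign $\mathbf e_2$ and $-\mathbf e_2$ to $|u_2|$.

For the second claim, fix $c>0$ and let $H(u)=c\max(-\delta,\min(u_2,\delta))$. If $\delta$ is small, $u_2^{1/3}-H$ is nondecreasing along $\mathbf e_2$ on $\R^N$. Part (a) gives $W(H)=c\mathbf e_2$. So the second weight of $u_2^{1/3}$ would be at least $c$ for every $c$.

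\textit{Part (c).} Let $F(u)=M(u_1)u_2/u_1$ on the cone $\{|u_2|<u_1\}$ and $F=0$ elsewhere. Take $y$ in this cone. Let $\gamma$ be smooth and compactly supported in $(0,\infty)$ with $0\le\gamma(r)\le M(r)/r$. Then $R(u)=u_2\gamma(u_1)$ is regular, and $F-R$ is nondecreasing along $\mathbf e_2$ on the cone. By Proposition \ref{p:unique}, any rule must satisfy
\[
W(F)'\mathbf e_2\ge\omega(R)'\mathbf e_2=\int_0^1\gamma(ty_1)\,dt .
\]
The right side can be made arbitrarily large. \hfill$\square$

\subsection{Proof of Proposition \ref{p:any}}\label{a:any}

Put $z=y+\kappa c\xi$. Then $\tilde m(x)=\ell+c\mathcal A(x;(z-\ell\one)/c)$ depends on $y$ only through $(z,\ell,c)$. This vector has density
\[
f_y(z,\ell,c)=\hat\sigma^{-2}\,\pi\Big(\frac{\ell-\bar y}{\hat\sigma},\frac c{\hat\sigma}\Big)\,\phi_{\kappa c}(z-y),
\]
where $\phi_{\kappa c}$ is the $N(0,\kappa^2c^2I_n)$ density. Gaussian tails and polynomial growth allow differentiation under the integral, so $\bar m(x)$ is $C^1$ on the nonconstant outcome vectors.

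Replacing $y$ by $\alpha y+\beta\one$ with $\alpha>0$ replaces $\bar m$ by $\alpha\bar m+\beta$. Corollary \ref{cor:pive}(b) therefore gives regularity, $s(x)=\nabla\bar m(x)$, $s(x)'y=\bar m(x)$ and $s(x)'\one=1$.

For a unit vector $v$, the score is
\[
\partial_v\log f_y=\frac{v'\xi}{\kappa c}-\frac1{\hat\sigma}\Big[\partial_1\log\pi(U)\,\partial_v\bar y+\{2+U'\nabla\log\pi(U)\}\,\partial_v\hat\sigma\Big].
\]
It has mean zero. We have $c\ge\hat\sigma$ and $|\nabla\bar y|=|\nabla\hat\sigma|=n^{-1/2}$. Moreover, $|\nabla\pi|^2/\pi$ is bounded because $\pi$ is the square of a smooth compactly supported function. The second moment of the score is thus at most $C/\hat\sigma^2$, with $C$ depending only on $\kappa$ and $\pi$. Applying Cauchy--Schwarz as in the Cram\'er--Rao inequality, and maximizing over $v$, gives
\[
|s(x)|^2\le C\hat\sigma^{-2}\operatorname{Var}^*(\tilde m(x)).
\]

Let $\mathcal E$ be the event that $|\bar y-\mu|\le\sigma/2$ and $\sigma/2\le\hat\sigma\le3\sigma/2$. Its probability tends to one. On $\mathcal E$, the pair $(\ell,c)$ lies in $\Theta$ and has conditional density at most $4\|\pi\|_\infty/\sigma^2$. Bound the density by this constant and use Fubini's theorem and Condition \ref{c:rate}. Since $\Theta$ has area $10\sigma^2$ and $c\le3\sigma$,
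\[
\E\big[1_{\mathcal E}\,\E^*\|\tilde m-m\|_{L^2(P_X)}^2\big]\le360\,\|\pi\|_\infty\sigma^2R_N^2 .
\]
Finally,
\[
\E^*\|\tilde m-m\|_{L^2(P_X)}^2=\|\bar m-m\|_{L^2(P_X)}^2+\int\operatorname{Var}^*(\tilde m(x))\,dP_X(x).
\]
Markov's inequality and the bound on $|s(x)|^2$ complete the proof. \hfill$\square$

\end{document}
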